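\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\hmu}{\hat{\mu}_n}
\newcommand{\hnu}{\hat{\nu}_m}
\newcommand{\hrho}{\hat{\rho}_n}
\newcommand{\Fr}{\mathrm{F}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Exact rates for empirical Gromov-Wasserstein]{Exact rates of convergence for the empirical Gromov-Wasserstein distance}
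\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the worst-case mean absolute error of the plug-in estimator of the squared quadratic Gromov-Wasserstein (GW) distance under a moment constraint. Let $N$ be the smaller sample size and $d$ the smaller dimension, and suppose that the marginals have bounded moments of order $4q$ for some $q>1$. The error is of order $N^{-2/\max\{d,4\}}+N^{-(q-1)/q}$, except that at $q=2$ the second term is multiplied by $\sqrt{\log N}$. In particular, any moment of order larger than eight suffices for the compact-support rate, whatever the dimensions, and no logarithm is needed in the critical dimension $d=4$. The latter fact is new even for compact supports. It rests on a result of separate interest: for every probability measure on the unit cube of $\R^4$, the expected squared $2$-Wasserstein distance to its empirical measure from $n$ observations is at most a universal constant times $n^{-1/2}$.
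\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Gromov-Wasserstein (GW) distance \cite{Mem11,Stu23} compares distributions on different spaces by matching their pairwise distances. For probability measures $\mu$ on $\R^{d_x}$ and $\nu$ on $\R^{d_y}$ with finite fourth moments, the square of its quadratic version is
\[
D(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\calJ(\pi),\qquad
\calJ(\pi):=\iint\big(\|x-x'\|^2-\|y-y'\|^2\big)^2\,d\pi(x,y)\,d\pi(x',y'),
\]
where $\Pi(\mu,\nu)$ is the set of couplings. We study the plug-in estimator $D(\hmu,\hnu)$ built from independent samples of sizes $n$ and $m$. Put $N=n\wedge m$ and $d=d_x\wedge d_y$.

For compactly supported marginals, Zhang, Goldfeld, Mroueh and Sriperumbudur \cite{ZGMS24} bounded its mean absolute error by a multiple of $N^{-2/(d\vee4)}$, times $\log N$ when $d=4$. Kato and Wang \cite{KW25} treated marginals with finite moments of order $4q$, where $q>2$. For $d\ge4$ they recover the bound of \cite{ZGMS24} when
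\begin{equation}\label{eq:oldq}
q>\frac{d+2d_xd_y}{d-2}.
\end{equation}
For $d<4$ and $q>d_xd_y+2$ they obtain $\sqrt{(\log N)/N}$, and they leave open whether this logarithm can be removed.

Our main result, Theorem \ref{thm:main}, gives the exact order of the worst-case error for all $d_x,d_y$ and all $q>1$. It has three consequences.
\begin{itemize}
\item For $d>4$, the rate $N^{-2/d}$ holds if and only if $q\ge d/(d-2)$. When $d_x=d_y=5$, moments of order $20/3$ suffice, whereas \eqref{eq:oldq} asks for more than $73$.
\item For $d\le4$, the rate $N^{-1/2}$ holds if and only if $q>2$. This answers the question of \cite{KW25}, and also removes the factor $\log N$ of \cite{ZGMS24} at $d=4$.
\item Below these thresholds the rate is $N^{-(q-1)/q}$. At the borderline $q=2$, $d\le4$, it is $\sqrt{(\log N)/N}$.
\end{itemize}
We also show that the plug-in estimator is minimax optimal up to constants when $d\le4$ and $q\ne2$, and when $d>4$ and $q\le d/(d-2)$. In the other cases we do not determine the minimax risk over all estimators: a power of $\log N$ separates the upper and lower bounds.

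\subsection{Literature review}
For a compactly supported $\rho$ on $\R^d$, Fournier and Guillin \cite{FG15}, building on \cite{DSS13}, bound $\E[W_p^p(\hrho,\rho)]$ by a multiple of $n^{-p/(d\vee2p)}$, times $\log n$ when $d=2p$. They also treat unbounded supports; see \cite{DM19} for borderline moment conditions. For $(p,d)=(1,2)$ a factor $\sqrt{\log n}$ is necessary \cite{AKT84}. Whether the logarithm at $d=2p$ can be improved for general measures is recorded as open in \cite[Section 2]{SH25}. Theorem \ref{thm:OT} removes it for $p=2$.

Rates for optimal transport (OT) costs between two different measures were obtained in \cite{CRLVP20,MNW24}, and their dependence on the smaller dimension in \cite{HSM24}. Staudt and Hundrieser \cite{SH25} extended such rates to unbounded supports, under moment conditions that are sharp up to an arbitrarily small $\epsilon$. They cut an optimal plan into bounded pieces, and we do the same.

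Recent work on GW covers other exponents in the definition of the distance \cite{Pal26,LOW26a,LOW26b} and minimax rates under a separation constraint \cite{KW26}. These papers assume compact supports. The general upper bound of \cite{LOW26b}, like those of \cite{LOW26a,KW26}, carries a logarithm in the critical dimension. For Wasserstein costs, Kato and Wang \cite{KW26} draw two samples from an optimal coupling and match the midpoints of the sampled pairs. We use this device in Lemma \ref{lem:match}, with coordinates adapted to GW.

\subsection{Organization}
Section \ref{sec:prelim} recalls the facts on OT and GW that we need. Section \ref{sec:main} states the results and Section \ref{sec:proofs} proves them. The appendix contains two maximal inequalities.

\subsection{Notation}
We write $\rho f=\int f\,d\rho$ and $\mom_k(\rho)=\int\|x\|^k\,d\rho(x)$. The symbols $\spt$, $w_\#\rho$ and $\|\cdot\|_\Fr$ denote support, pushforward and Frobenius norm. The measures $\hmu$ and $\hnu$ are the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_m\sim\nu$, and $N=n\wedge m\ge2$. Points of the product space are written $z=(x,y)$ and $z'=(x',y')$. Unless stated otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the dimensions and on the parameters $q,M$ introduced below.

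\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport}
For a cost $\kappa$, let $T_\kappa(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\pi\kappa$. The squared Euclidean cost gives $W_2^2$.

Let $\mu,\nu$ be compactly supported, let $s$ be continuous, and put $\Lambda(\mu,\nu)=\max_{\pi\in\Pi(\mu,\nu)}\pi s$. By Kantorovich duality \cite[Chapter 5]{Vil09}, there are continuous \emph{potentials} $f$ on $\spt\mu$ and $g$ on $\spt\nu$ with
\[
f(x)+g(y)\ge s(x,y)\quad\text{and}\quad \mu f+\nu g=\Lambda(\mu,\nu).
\]
Equality holds in the first relation on the support $\Gamma$ of any optimal plan $\pi$. By compactness, $\Gamma$ projects onto $\spt\mu$ and onto $\spt\nu$. Using the conditional distributions of $\pi$, complete each $X_i$ and each $Y_j$ to a pair with law $\pi$. This gives two independent i.i.d.\ samples from $\pi$, with empirical measures $\hat\pi_n$ and $\hat\pi_m'$.

\begin{lemma}\label{lem:match}
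Let $\kappa(z,z')=s(x,y)+s(x',y')-s(x,y')-s(x',y)$. Then
\begin{gather}
0\le f(x)+g(y')-s(x,y')\le\kappa(z,z')\qquad(z,z'\in\Gamma),\label{eq:slack}\\
0\le\hmu f+\hnu g-\Lambda(\hmu,\hnu)\le T_\kappa(\hat\pi_n,\hat\pi_m').\label{eq:match}
\end{gather}
\end{lemma}
\begin{proof}
The middle term of \eqref{eq:slack} and its counterpart with $z,z'$ interchanged are nonnegative, and they add up to $\kappa(z,z')$. The map $(z,z')\mapsto(x,y')$ sends a coupling of $(\hat\pi_n,\hat\pi_m')$ to a coupling of $(\hmu,\hnu)$, so the upper bound in \eqref{eq:match} follows by integration. The lower bound is weak duality.
\end{proof}

\subsection{Gromov-Wasserstein distance}
Set $a(z)=\|x\|^2-\|y\|^2$ and $b(z,z')=x^\top x'-y^\top y'$. The integrand of $\calJ$ is $(a(z)+a(z')-2b(z,z'))^2$, so
\begin{equation}\label{eq:expand}
\calJ(\pi)=2\pi(a^2)+2(\pi a)^2+4\iint b^2\,d\pi\,d\pi-8\big\{\pi(ax)^\top\mu(x)-\pi(ay)^\top\nu(y)\big\},
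\end{equation}
where $\mu(x)$ and $\nu(y)$ are the mean vectors. Define
\begin{align*}
S_1(\mu,\nu)&=2\mom_4(\mu)+2\mom_4(\nu)+2\big(\mom_2(\mu)-\mom_2(\nu)\big)^2+4\|\mu(xx^\top)\|_\Fr^2+4\|\nu(yy^\top)\|_\Fr^2,\\
S_2(\mu,\nu)&=\min_{\pi\in\Pi(\mu,\nu)}\big\{-4\pi(\|x\|^2\|y\|^2)-8\|\pi(xy^\top)\|_\Fr^2\big\}.
\end{align*}
Expanding $a^2$ and $b^2$ in \eqref{eq:expand} gives
\begin{equation}\label{eq:center}
|(D-S_1-S_2)(\mu,\nu)|\lesssim\big(\mom_3(\mu)+\mom_3(\nu)\big)\big(\|\mu(x)\|+\|\nu(y)\|\big).
\end{equation}
For $A\in\R^{d_x\times d_y}$, let
\[
s_A(x,y)=\|x\|^2\|y\|^2+x^\top Ay,\qquad \Lambda_A(\mu,\nu)=\max_{\pi\in\Pi(\mu,\nu)}\pi s_A.
\]
Completing the square gives the variational formula of \cite{ZGMS24}, with $A$ rescaled:
\begin{equation}\label{eq:var}
S_2(\mu,\nu)=\min_A\big\{\tfrac12\|A\|_\Fr^2-4\Lambda_A(\mu,\nu)\big\}.
\end{equation}
The minimum is attained at $A=4\pi(xy^\top)$ for a minimizing $\pi$. This matrix satisfies $\|A\|_\Fr\le4\sqrt{\mom_2(\mu)\mom_2(\nu)}$.

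\section{Main results}\label{sec:main}

\subsection{Exact rates for the empirical estimator}
For $q>1$ and $M\ge1$, let $\calQ_{q,M}$ be the set of pairs $(\mu,\nu)$ with $\mom_{4q}(\mu)\vee\mom_{4q}(\nu)\le M$. Define
\[
\psi_N=\begin{cases}N^{-(q-1)/q},&q\ne2,\\ \sqrt{(\log N)/N},&q=2,\end{cases}
\qquad\quad r_N=N^{-\frac{2}{d\vee4}}+\psi_N.
\]

\begin{theorem}[Exact rates under moment conditions]\label{thm:main}
For all $d_x,d_y\ge1$, $q\in(1,\infty)$, $M\ge1$ and $n,m\ge2$,
\[
\sup_{(\mu,\nu)\in\calQ_{q,M}}\E\big[|D(\hmu,\hnu)-D(\mu,\nu)|\big]\asymp r_N.
\]
The supremum over marginals supported in the unit balls is $\asymp N^{-2/(d\vee4)}$.
\end{theorem}

There is no rate at $q=1$: the two-point example in Section \ref{sec:lower} then keeps the risk of every estimator away from zero.

As in \cite{KW25}, we bound the two signs of the error separately. Overestimation involves a single matrix $A$ in \eqref{eq:var}. We reduce it to $W_2^2$ between a measure in dimension $d$ and its own empirical measure, where Theorem \ref{thm:OT} applies. Underestimation involves the population potentials over a net of matrices, and a union bound over the net costs a logarithm. For $q<2$ we avoid this loss by showing that the potentials are monotone radial functions up to a term of lower order. For $q>2$ and $d\le4$ we show that the potentials form a set of bounded Gaussian width. This is not true of all convex Lipschitz functions in dimension four. The proof uses the fact that potentials for nearby matrices nearly solve the same dual problem.

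\subsection{Minimax lower bounds}

\begin{theorem}[Minimax lower bounds]\label{thm:minimax}
In the setting of Theorem \ref{thm:main},
\[
\inf_{\hat D}\sup_{(\mu,\nu)\in\calQ_{q,M}}\E\big[|\hat D-D(\mu,\nu)|\big]\gtrsim N^{-1/2}+N^{-(q-1)/q}+\ind_{\{q=2\}}\frac{(\log N)^{1/4}}{\sqrt N},
\]
where $\hat D$ ranges over all estimators based on the two samples.
\end{theorem}

The first two terms come from standard two-point arguments. The first appears in \cite[Theorem 3.2]{KW25}, and \cite[Proposition 3.2]{KW25} gives a bound similar to the second for the plug-in estimator. The third term shows that bounded eighth moments do not allow any estimator to attain the rate $N^{-1/2}$.

The two theorems match when $d\le4$ and $q\ne2$, and when $d>4$ and $q\le d/(d-2)$. For $d\le4$ and $q=2$ they differ by $(\log N)^{1/4}$. For $d>4$ and $q>d/(d-2)$, the lower bound $(N\log N)^{-2/d}$ of \cite[Theorem 3.2]{KW25} leaves a factor $(\log N)^{2/d}$. We do not close these two gaps.

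\subsection{Quadratic transport in the critical dimension}

\begin{theorem}[No logarithm in dimension four]\label{thm:OT}
Let $d\ge4$. The following hold with constants depending only on $d$.
\begin{enumerate}
\item[(i)] For every probability measure $\rho$ on $[0,1)^d$ and every $n\ge1$, we have $\E[W_2^2(\hrho,\rho)]\lesssim n^{-2/d}$.
\item[(ii)] For $\mu,\nu$ on the unit ball of $\R^d$, we have $\E[|W_2^2(\hmu,\hnu)-W_2^2(\mu,\nu)|]\lesssim N^{-2/d}$.
\end{enumerate}
\end{theorem}

The new case is $d=4$, where \cite{FG15} and \cite{CRLVP20} have an extra logarithm. The order $n^{-1/2}$ is attained by a measure with two atoms. The usual dyadic argument charges $n^{-1/2}$ to each of about $\log n$ scales. We show that a coarse scale costs this much only if $\rho$ has holes at that scale. Holes lower the Hellinger affinity between $\rho$ and Lebesgue measure, and the total decrease over all scales is at most one.

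\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:OT}}
Constants in this subsection depend only on $d$. Let $U=[0,1)^d$ and let $\calD_j$ be its partition into half-open dyadic cubes of side $2^{-j}$. Write $P_j(\zeta)$ for the cube of $\calD_j$ that contains $\zeta$, $|P|$ for volume, and $Q\prec P$ if $Q$ is a child of $P$. Let $h_P$ be the \emph{Lebesgue} average of a function $h$ over $P$. For every $\ell\ge0$,
\begin{equation}\label{eq:haar}
h=h_U+\sum_{j<\ell}\sum_{P\in\calD_j}\sum_{Q\prec P}(h_Q-h_P)\ind_Q+\sum_{P\in\calD_\ell}(h-h_P)\ind_P.
\end{equation}
Given a probability measure $\rho$ on $U$, let $\calD_j^+=\{P\in\calD_j:\rho(P)>0\}$ and define
\[
\varrho_j(\zeta)=\frac{\rho(P_j(\zeta))}{|P_j(\zeta)|},\qquad
\theta_P=\sum_{i\ge1}2^{-i}\,\frac{|P\cap\{\varrho_{j+i}<\varrho_j/4\}|}{|P|}\quad(P\in\calD_j^+).
\]

\begin{lemma}\label{lem:holes}
We have $\sum_{j\ge0}\sum_{P\in\calD_j^+}\theta_P\sqrt{\rho(P)|P|}\le16$.
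\end{lemma}
\begin{proof}
Let $H_j=\int_U\sqrt{\varrho_j}$, so that $H_0=1$. The average of $\varrho_{j+i}$ over a cube of $\calD_j$ is $\varrho_j$. Hence
\[
2(H_j-H_{j+i})=\int_{\{\varrho_j>0\}}\frac{(\sqrt{\varrho_j}-\sqrt{\varrho_{j+i}})^2}{\sqrt{\varrho_j}}
\ge\frac14\int_{\{\varrho_{j+i}<\varrho_j/4\}}\sqrt{\varrho_j}.
\]
The sum in the lemma is therefore at most $8\sum_{i\ge1}2^{-i}\sum_{j\ge0}(H_j-H_{j+i})\le8\sum_{i\ge1}i2^{-i}=16$.
\end{proof}

The next lemma inserts a Hopf--Lax function between a feasible dual pair. Its dyadic coefficients are controlled by $\theta_P$ and by a gap.

\begin{lemma}\label{lem:reg}
Let $(\Gamma,\pi)$ be a probability space, let $w:\Gamma\to U$ be measurable, and put $\rho=w_\#\pi$. Let $u,v$ be bounded measurable functions with
\[
u(z)\le v(z')+\|w(z)-w(z')\|^2\qquad\text{for all }z,z'\in\Gamma.
\]
Then $h(\zeta):=\inf_{z'}\{v(z')+2\|\zeta-w(z')\|^2\}$ is Lipschitz on $U$, and $u\le h\circ w\le v$. Put $e=h\circ w-u$ and $e_P=\rho(P)^{-1}\int_{\{w\in P\}}e\,d\pi$. For $P\in\calD_j^+$ and $Q\prec P$,
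\begin{equation}\label{eq:coef}
\sup_P|h-h_P|\lesssim4^{-j}+2^{-j}\sqrt{e_P},\qquad |h_Q-h_P|\lesssim4^{-j}\theta_P+2^{-j}\sqrt{e_P}.
\end{equation}
\end{lemma}
\begin{proof}
The first assertions are immediate. We may write $h(\zeta)$ as the minimum of $b+2\|\zeta-\omega\|^2$ over $(\omega,b)$ in the closure of $\{(w(z'),v(z')):z'\in\Gamma\}$. All these pairs satisfy $u(z)\le b+\|w(z)-\omega\|^2$.

Fix $z$ and abbreviate $w=w(z)$, $e=e(z)$. Let $(\omega_0,b_0)$ be a minimizer at $w$, and $(\omega,b)$ a minimizer at $\zeta$. Then $e\ge\|w-\omega_0\|^2$, so
\[
h(\zeta)\le b_0+2\|\zeta-\omega_0\|^2\le h(w)+2e+4\|\zeta-w\|^2.
\]
Since $\|w-\omega\|^2\le\frac32\|\zeta-\omega\|^2+3\|\zeta-w\|^2$, we also have
\[
h(\zeta)\ge u(z)-\|w-\omega\|^2+2\|\zeta-\omega\|^2\ge h(w)-e+\tfrac12\|\zeta-\omega\|^2-3\|\zeta-w\|^2.
\]
Thus $\|\zeta-\omega\|^2\le6e+14\|\zeta-w\|^2$. Wherever $h$ is differentiable, $\nabla h(\zeta)=4(\zeta-\omega)$. For each $P\in\calD_i^+$ there is a $z$ with $w(z)\in P$ and $e(z)\le e_P$. Consequently,
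\begin{equation}\label{eq:grad}
\|\nabla h\|\lesssim2^{-i}+\sqrt{e_P}\quad\text{a.e.\ on }P\in\calD_i^+.
\end{equation}
This proves the first bound in \eqref{eq:coef}.

Now fix $P\in\calD_j^+$. For $\zeta\in P$, let $\tau(\zeta)\le\infty$ be the first $i>j$ with $\varrho_i(\zeta)<\varrho_j(\zeta)/4$. Let $F(\zeta)=\sup_{i\ge j}|P_i(\zeta)|^{-1}\int_{\{w\in P_i(\zeta)\}}e\,d\pi$. For $j\le i<\tau(\zeta)$, the cube $P_i(\zeta)$ has positive mass and $e_{P_i(\zeta)}\le4F(\zeta)/\varrho_j(\zeta)$. Apply \eqref{eq:grad} with $i=\tau(\zeta)-1$, or let $i\to\infty$ if $\tau(\zeta)=\infty$. This gives
\[
\|\nabla h\|\lesssim2^{-\tau}+\sqrt{F/\varrho_j}\quad\text{a.e.\ on }P.
\]
The average of $2^{-\tau}$ over $P$ is at most $2^{-j}\theta_P$. The weak-type inequality for the dyadic maximal function gives $|P\cap\{F/\varrho_j>\lambda\}|\le|P|e_P/\lambda$. Integrating in $\lambda$, the average of $\sqrt{F/\varrho_j}$ over $P$ is at most $2\sqrt{e_P}$. The $L^1$ Poincar\'e inequality $|h_Q-h_P|\lesssim2^{-j}|P|^{-1}\int_P\|\nabla h\|$ completes the proof.
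\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OT}]
(i) By duality, $W_2^2(\rho,\hrho)$ is the supremum of $\rho u-\hrho v$ over the pairs $(u,v)$ of Lemma \ref{lem:reg}, with $\Gamma=U$, $\pi=\rho$ and $w$ the identity. For each such pair,
\[
\rho u-\hrho v\le(\rho-\hrho)h-\rho e.
\]
Choose $\ell$ with $2^{d\ell}\le n<2^{d(\ell+1)}$. Put $\Delta_P=\sum_{Q\prec P}|\hrho(Q)-\rho(Q)|$, so that $\E[\Delta_P^2]\le2^d\rho(P)/n$. Almost surely, $\hrho$ charges no dyadic cube of $\rho$-measure zero. We use \eqref{eq:haar}, \eqref{eq:coef} and the Cauchy--Schwarz inequality, noting that $\sum_{P\in\calD_j^+}\rho(P)e_P=\rho e$ for every $j$. This gives
\[
(\rho-\hrho)h\le C\big(4^{-\ell}+V_1+V_2\sqrt{\rho e}\big),
\]
where
\begin{align*}
V_1&=\sum_{j<\ell}4^{-j}\sum_{P\in\calD_j^+}\theta_P\Delta_P,\\
V_2&=\sum_{j<\ell}2^{-j}\Big(\sum_{P\in\calD_j^+}\frac{\Delta_P^2}{\rho(P)}\Big)^{1/2}
+2^{-\ell}\Big(\sum_{P\in\calD_\ell^+}\frac{(\rho(P)+\hrho(P))^2}{\rho(P)}\Big)^{1/2}.
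\end{align*}
Neither $V_1$ nor $V_2$ depends on $(u,v)$. Since $CV_2\sqrt{\rho e}-\rho e\le C^2V_2^2/4$, we obtain $W_2^2(\rho,\hrho)\lesssim4^{-\ell}+V_1+V_2^2$.

For $P\in\calD_j$ we have $4^{-j}=2^{j(d/2-2)}\sqrt{|P|}$. Lemma \ref{lem:holes} thus gives
\[
\E[V_1]\lesssim n^{-1/2}2^{\ell(d/2-2)}\le n^{-2/d}.
\]
By Minkowski's inequality,
\[
(\E[V_2^2])^{1/2}\lesssim n^{-1/2}\sum_{j<\ell}2^{j(d/2-1)}+2^{-\ell}(4+2^{d\ell}/n)^{1/2}\lesssim n^{-1/d}.
\]
This proves (i).

(ii) Take $s(x,y)=x^\top y$, so that $W_2^2(\mu,\nu)=\mom_2(\mu)+\mom_2(\nu)-2\Lambda(\mu,\nu)$. The potentials have oscillation at most $2$. Hence their empirical means, and the empirical second moments, have mean absolute error $O(N^{-1/2})$. Moreover,
\[
\kappa(z,z')=(x-x')^\top(y-y')\le\tfrac14\|(x+y)-(x'+y')\|^2.
\]
Apply \eqref{eq:match}, the triangle inequality for $W_2$, and (i) for a rescaling of the law of $x+y$ under $\pi$.
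\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:main}}
The bound for the unit balls follows from the case $q=3$, $M=1$. We therefore fix $(\mu,\nu)\in\calQ_{q,M}$. By symmetry assume $d_x=d$. If $d<4$, embed $\R^d$ in $\R^4$. From now on $d=d_x\ge4$, and no relation between $d_x$ and $d_y$ is used.

\smallskip\noindent\emph{Truncation.}
Define $R\ge1$ by $R^{4q}=N$ if $q\ne2$, and by $R^8=N/\log N$ if $q=2$. Then
\begin{equation}\label{eq:R}
R^{4-4q}=\psi_N\qquad\text{and}\qquad R^{(4-2q)\vee0}N^{-1/2}\lesssim r_N.
\end{equation}
Move all points of norm larger than $R$ to the origin. Let $\bar t=\|x\|\vee\|x'\|\vee\|y\|\vee\|y'\|$. The integrand of $\calJ$ changes only if $\bar t>R$, and then by at most $16\bar t^4$. By gluing, every coupling of the modified marginals is the image of a coupling of the original ones. Hence $D(\mu,\nu)$ changes by at most
\[
32\int_{\|x\|>R}\|x\|^4\,d\mu+32\int_{\|y\|>R}\|y\|^4\,d\nu\le64M\psi_N.
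\]
The same bound holds in expectation for $D(\hmu,\hnu)$. As $D$ is invariant under translations, we may assume for the rest of this subsection that \emph{$\mu$ and $\nu$ are centered, are supported in the balls of radius $2R$ about the origin, and have $4q$-th moments $O(1)$.}

\smallskip\noindent\emph{Potentials.}
Let $\calA=\{A:\|A\|_\Fr\le L\}$, where $L=4(1+\mom_2(\mu)+\mom_2(\nu))=O(1)$. For $A\in\calA$, fix an optimal plan $\pi_A$ for $\Lambda_A(\mu,\nu)$, with support $\Gamma_A$. Fix potentials $(f_A,g_A)$ normalized by $\mu f_A=\nu g_A=\Lambda_A(\mu,\nu)/2=O(1)$.

Integrating $f_A(x)+g_A(y)\ge s_A(x,y)$ against the centered measure $\nu$ shows that $f_A\ge-\nu g_A$. In the same way, $g_A\ge-\mu f_A$. Put $t(z)=1\vee\|x\|\vee\|y\|$. Since $f_A+g_A=s_A$ on $\Gamma_A$,
\begin{equation}\label{eq:pot}
f_A,\,g_A\ge-O(1),\qquad |f_A(x)|+|g_A(y)|\lesssim t(z)^4\quad(z\in\Gamma_A).
\end{equation}
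We have $\pi_A(t^{4q})\lesssim1$, and $t\le2R$ on $\Gamma_A$. It follows that
\begin{equation}\label{eq:norms}
\|f_A\|_\infty\lesssim R^4,\qquad\|f_A\|_{L^q(\mu)}\lesssim1,\qquad\|f_A\|_{L^2(\mu)}\lesssim R^{(4-2q)\vee0},
\end{equation}
and likewise for $g_A$.

\smallskip\noindent\emph{Shells.}
Let $K=\lceil\log_2(2R)\rceil$. For $0\le k\le K$, put
\[
\Gamma_A^k=\{z\in\Gamma_A:2^{k-1}<t(z)\le2^k\},\qquad p_k=\pi_A(\Gamma_A^k).
\]
Then $\sum_k2^{4qk}p_k\lesssim1$. The function $\kappa$ of Lemma \ref{lem:match} associated with $s_A$ is
\[
\kappa_A(z,z')=(\|x\|^2-\|x'\|^2)(\|y\|^2-\|y'\|^2)+(x-x')^\top A(y-y').
\]
The next lemma is a form of Minty's parametrization of monotone sets \cite{Min62}. It is the reason why $d_y$ does not enter the rate.

\begin{lemma}\label{lem:minty}
Let $1\le J\le4^k$. Let $C$ be the part of $\Gamma_A^k$ on which $\|y\|^2$ lies in a given interval of length $4^k/J$. There is a continuous $w:C\to[0,1)^d$ such that
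\[
\kappa_A(z,z')\le7(2+L)\,2^{4k}J^{-1}\|w(z)-w(z')\|^2\qquad(z,z'\in C).
\]
\end{lemma}
\begin{proof}
Let $b$ be the left endpoint of the interval. Put $\sigma=\|y\|^2-b\ge0$ and $\xi=2\sigma x+Ay$, and define $\sigma',\xi'$ from $z'$ in the same way. Expanding,
\[
\kappa_A(z,z')=(x-x')^\top(\xi-\xi')-(\sigma+\sigma')\|x-x'\|^2\le(x-x')^\top(\xi-\xi').
\]
On $C$ we have $\|x\|\le2^k$ and $\|\xi\|\le\lambda:=(2+L)2^{3k}/J$. Take $w=\frac15(2^{-k}x+\xi/\lambda)+(\frac12,\dots,\frac12)$, and use $\alpha^\top\beta\le\|\alpha+\beta\|^2/4$.
\end{proof}

\begin{lemma}[A single matrix]\label{lem:single}
Uniformly in $A\in\calA$, we have $\E[|\Lambda_A(\hmu,\hnu)-\Lambda_A(\mu,\nu)|]\lesssim r_N$.
\end{lemma}
\begin{proof}
By \eqref{eq:R} and \eqref{eq:norms}, $(\hmu-\mu)f_A$ and $(\hnu-\nu)g_A$ have $L^1$ norm $O(r_N)$. By \eqref{eq:match}, it remains to bound $\E[T_{\kappa_A}(\hat\pi_n,\hat\pi_m')]$.

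Choose integers $1\le J_k\le4^k$. Partition $\Gamma_A^k$ into $J_k$ cells as in Lemma \ref{lem:minty}. For a cell $C\subset\Gamma_A^k$, let $p_C,\hat p_C,\hat p_C'$ be its masses under $\pi_A,\hat\pi_n,\hat\pi_m'$. Let $\rho_C,\hat\rho_C,\hat\rho_C'$ be the images under $w$ of the three normalized restrictions to $C$.

Match mass $\hat p_C\wedge\hat p_C'$ within each cell, by a coupling that is optimal for $W_2(\hat\rho_C,\hat\rho_C')$. Match the remaining mass arbitrarily, at cost $\kappa_A(z,z')\lesssim t(z)^4+t(z')^4$. Then
\[
T_{\kappa_A}(\hat\pi_n,\hat\pi_m')\lesssim\sum_k2^{4k}\sum_{C\subset\Gamma_A^k}\Big\{|\hat p_C-\hat p_C'|+\frac{\hat p_CW_2^2(\hat\rho_C,\rho_C)+\hat p_C'W_2^2(\hat\rho_C',\rho_C)}{J_k}\Big\},
\]
where terms with zero weight are omitted. Given the cell counts, the sample points in $C$ are i.i.d.\ from $\pi_A(\cdot\mid C)$. Theorem \ref{thm:OT}(i) and Jensen's inequality give $\E[\hat p_CW_2^2(\hat\rho_C,\rho_C)]\lesssim n^{-2/d}p_C^{1-2/d}$, and similarly for the second sample. Also $\E[|\hat p_C-\hat p_C'|]\le2\sqrt{p_C/N}$. Summing over cells and using concavity,
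\[
\E[T_{\kappa_A}(\hat\pi_n,\hat\pi_m')]\lesssim N^{-1/2}\sum_{k=0}^K2^{4k}\sqrt{J_kp_k}+N^{-2/d}\sum_{k=0}^K2^{4k}\Big(\frac{p_k}{J_k}\Big)^{1-2/d}=:I+II.
\]

First take $J_k=1$. The sum in $I$ is $O(1)$ if $q>2$ and $O(R^{4-2q})$ if $q<2$. If $q=2$, it is $O(\sqrt{K+1})$ by the Cauchy--Schwarz inequality. Thus $I\lesssim r_N$. If $d=4$, then $II=I$. If $d>4$ and $q>d/(d-2)$, the sum in $II$ is $O(1)$. If $d>4$ and $q<d/(d-2)$, then $II\lesssim N^{-2/d}R^{4-4q(1-2/d)}=\psi_N$.

The remaining case is $d>4$ and $q=d/(d-2)$. Here $\beta:=4-2q\in(0,2)$, and we take $J_k=\lceil2^{\beta\min\{k,K-k\}}\rceil$. Then
\[
I\lesssim N^{-1/2}\sum_{k=0}^K2^{\beta k+\beta(K-k)/2}\lesssim N^{-1/2}R^{4-2q}=\psi_N,\qquad
II\lesssim N^{-2/d}\sum_{k=0}^KJ_k^{-(1-2/d)}\lesssim N^{-2/d}.\qedhere
\]
\end{proof}

In the next lemma, $G$ is the isonormal Gaussian process on $L^2(\mu)$ or on $L^2(\nu)$.

\begin{lemma}[Gaussian width of the potentials]\label{lem:width}
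Let $d=4$ and $q>2$. For every finite $\Theta\subset\calA$,
\[
\E\Big[\max_{A\in\Theta}|G(f_A)|\Big]+\E\Big[\max_{A\in\Theta}|G(g_A)|\Big]\lesssim1.
\]
\end{lemma}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:chain}. Fix $A\in\Theta$ and write $\pi=\pi_A$. Only shells with $p_k>0$ are considered.

\emph{Step 1: vectors depending only on $A$.} Let $w_k$ be the map of Lemma \ref{lem:minty} on $\Gamma_A^k$ with $J=1$, and let $\lambda_k=7(2+L)2^{4k}$. Put $\pi_k=\pi(\cdot\mid\Gamma_A^k)$ and $\rho_k=(w_k)_\#\pi_k$. Let $\theta_{k,P}$ be the numbers $\theta_P$ associated with $\rho_k$. For a large constant $C_0$, consider the following elements of $L^2(\pi)$:
\[
C_0\lambda_k\ind_{\Gamma_A^k},\qquad
C_0\lambda_k4^{-j}\theta_{k,P}\ind_{\{z\in\Gamma_A^k:\,w_k(z)\in Q\}}\quad(P\in\calD_j,\ \rho_k(P)>0,\ Q\prec P).
\]
Since $d=4$, we have $4^{-j}=\sqrt{|P|}$. By Lemma \ref{lem:holes}, the sum of their norms is
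\[
\lesssim\sum_k\lambda_k\sqrt{p_k}\lesssim\sum_k2^{(4-2q)k}\lesssim1.
\]
For $\ell\ge1$, let $I_\ell$ index the vectors with $k\le\ell$ and, for those of the second kind, $j<\ell$. Then $|I_\ell|\le2(\ell+1)16^\ell\le2^{8\ell}$. Let $Z_\ell$ be the set of their linear combinations with coefficients in $[-1,1]$.

\emph{Step 2: a nearby matrix gives a feasible pair with a small gap.} Let $B\in\Theta$ satisfy $\eta:=\|A-B\|_\Fr\le2^{-8\ell}$. On $\Gamma_A$ define
\[
u(z)=f_A(x)-f_B(x)-\tfrac\eta2\|x\|^2,\qquad v(z)=g_B(y)-g_A(y)+\tfrac\eta2\|y\|^2.
\]
We have $f_B(x)+g_B(y')\ge s_A(x,y')-\frac\eta2(\|x\|^2+\|y'\|^2)$. By \eqref{eq:slack},
\[
u(z)-v(z')\le f_A(x)+g_A(y')-s_A(x,y')\le\kappa_A(z,z').
\]
In particular $u\le v$. Moreover,
\[
\pi(v-u)=\Lambda_B(\mu,\nu)-\Lambda_A(\mu,\nu)+\tfrac\eta2\big(\mom_2(\mu)+\mom_2(\nu)\big)\lesssim\eta.
\]
By \eqref{eq:norms}, $u$ and $v$ have $L^q(\pi)$ norms $O(1)$. Interpolation between $L^1$ and $L^q$ gives
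\begin{equation}\label{eq:gap}
\|v-u\|_{L^2(\pi)}\lesssim\eta^\gamma,\qquad\gamma=\frac{q-2}{2q-2}\in(0,1).
\end{equation}

\emph{Step 3: approximation on a shell.} By \eqref{eq:pot}, there is $C_1=O(1)$ with $u\le C_1\lambda_k$ and $v\ge-C_1\lambda_k$ on $\Gamma_A^k$. By Lemma \ref{lem:minty}, the pair $u/\lambda_k$, $(v/\lambda_k)\wedge C_1$ satisfies the hypothesis of Lemma \ref{lem:reg} on $(\Gamma_A^k,\pi_k)$. We obtain a function $h_k$ and a gap $e_k$ with
\[
|h_k|\le C_1+8,\qquad u\le\lambda_k\,h_k\circ w_k\le v,\qquad\lambda_kp_k\,\pi_ke_k\le\pi(v-u)\lesssim\eta.
\]
Expand $h_k$ by \eqref{eq:haar}. Discard the last sum, and clip each coefficient of $\ind_Q$, $Q\prec P\in\calD_j$, to the interval $[-C_04^{-j}\theta_{k,P},\,C_04^{-j}\theta_{k,P}]$. If $C_0$ is large enough, \eqref{eq:coef} bounds the resulting error at $\rho_k$-almost every $\zeta$ by a multiple of
\[
4^{-\ell}+\sum_{j\le\ell}2^{-j}\sqrt{(e_k)_{P_j(\zeta)}}.
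\]
The $L^2(\rho_k)$ norm of this function is $\lesssim4^{-\ell}+\sqrt{\pi_ke_k}$. Multiplying by $\lambda_k$ and summing over shells,
\[
\dist_{L^2(\pi)}\Big(\sum_{k\le\ell}\lambda_k(h_k\circ w_k)\ind_{\Gamma_A^k},\,Z_\ell\Big)
\lesssim\sum_{k\le\ell}\big(4^{-\ell}\lambda_k\sqrt{p_k}+\sqrt{\lambda_k\eta}\big)\lesssim4^{-\ell}.
\]

\emph{Step 4: conclusion.} By H\"older's inequality,
\[
\|u\ind_{\{t>2^\ell\}}\|_{L^2(\pi)}\lesssim\pi(t>2^\ell)^{1/2-1/q}\lesssim2^{-(2q-4)\ell}.
\]
Together with Step 3 and \eqref{eq:gap}, this gives $\dist_{L^2(\pi)}(u,Z_\ell)\lesssim2^{-c\ell}$, where $c=\min\{1,2q-4,8\gamma\}$. Both $f_A-f_B$ and $g_B-g_A$ are within $O(\eta^\gamma)$ of $u$ in $L^2(\pi)$, so they obey the same bound. Conditional expectation given $x$ is a linear contraction $L^2(\pi)\to L^2(\mu)$ that fixes $f_A-f_B$. Applying it to the vectors of Step 1, and noting that $Z_\ell=-Z_\ell$, we obtain the hypothesis of Lemma \ref{lem:chain} for $(f_A)_{A\in\Theta}$. Conditioning on $y$ does the same for $(g_A)_{A\in\Theta}$.
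\end{proof}

Let $\calA_N\subset\calA$ be a $(1/N)$-net for $\|\cdot\|_\Fr$ with $\log(2|\calA_N|)\lesssim\log N$.

\begin{lemma}[Uniformity over the net]\label{lem:unif}
We have
\[
\E\Big[\max_{A\in\calA_N}|(\hmu-\mu)f_A|\Big]+\E\Big[\max_{A\in\calA_N}|(\hnu-\nu)g_A|\Big]\lesssim r_N.
\]
\end{lemma}
\begin{proof}
We treat $f_A$. The argument for $g_A$ is the same.

\emph{The case $q\ge2$.} If $q>2$ and $d=4$, then Lemma \ref{lem:width}, \eqref{eq:norms} and Lemma \ref{lem:max} give the bound $N^{-1/2}+N^{1/q-1}\log N\lesssim N^{-1/2}$. Otherwise, the second inequality of Lemma \ref{lem:max} gives $\sqrt{(\log N)/N}+R^4(\log N)/N$. This is $O(\psi_N)$ if $q=2$, and $O(N^{-2/d})$ if $q>2$ and $d>4$.

\emph{The case $q<2$.} Define
\[
\chi_A(x)=\max_{y\in\spt\nu}\big\{(\|x\|^2-L)\|y\|^2-g_A(y)\big\}.
\]
This is a nondecreasing function of $\|x\|$, and averaging over $\nu$ shows that $\chi_A\ge-O(1)$. We use $|x^\top Ay|\le L(\|x\|^2+\|y\|^2)$. Dual feasibility gives $f_A(x)\ge\chi_A(x)-L\|x\|^2$. For $(x,y)\in\Gamma_A$,
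\[
f_A(x)=s_A(x,y)-g_A(y)\le\chi_A(x)+L\|x\|^2+2L\|y\|^2.
\]
Hence $|f_A-\chi_A|\lesssim t^2$ on $\Gamma_A$. The functions $f_A-\chi_A$ thus have $L^2(\mu)$ norm $O(1)$ and supremum $O(R^2)$ on $\spt\mu$. By Lemma \ref{lem:max}, they contribute at most a multiple of $\sqrt{(\log N)/N}+R^2(\log N)/N\lesssim\psi_N$.

After adding a constant, we may assume that $\chi_A\ge0$ and $\|\chi_A\|_{L^q(\mu)}\lesssim1$. For fixed $\lambda>0$, the sets $\{\chi_A>\lambda\}$, $A\in\calA_N$, are nested. Let $p\lesssim\lambda^{-q}$ be the $\mu$-measure of the largest. Then
\[
\E\Big[\max_{A\in\calA_N}|(\hmu-\mu)(\chi_A>\lambda)|\Big]\lesssim p\wedge\sqrt{p/n}.
\]
The first bound is immediate. The second follows by symmetrization and Doob's inequality for the Rademacher partial sums, ordered by decreasing $\|X_i\|$. Integrating in $\lambda$,
\[
\E\Big[\max_{A\in\calA_N}|(\hmu-\mu)\chi_A|\Big]\lesssim\int_0^\infty\lambda^{-q}\wedge\big(N^{-1/2}\lambda^{-q/2}\big)\,d\lambda\lesssim N^{1/q-1}.\qedhere
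\]
\end{proof}

\begin{proof}[Proof of the upper bound]
For the population pair, $D=S_1+S_2$ by \eqref{eq:center}. The sample means have $L^4$ norms $O(N^{-1/2})$. Also $\mom_3^{4/3}\le\mom_4$. Hence \eqref{eq:center} and H\"older's inequality give
\[
\E\big[|(D-S_1-S_2)(\hmu,\hnu)|\big]\lesssim N^{-1/2}.
\]
By \eqref{eq:R}, $\E[|\mom_4(\hmu)-\mom_4(\mu)|]\le\sqrt{\mom_8(\mu)/n}\lesssim r_N$, and similarly for $\nu$. The other terms of $S_1$ are quadratic polynomials in second moments, whose empirical versions have $L^2$ error $O(N^{-1/2})$. Thus $\E[|S_1(\hmu,\hnu)-S_1(\mu,\nu)|]\lesssim r_N$.

Let $A^\star\in\calA$ attain the minimum in \eqref{eq:var} for $(\mu,\nu)$. Then
\[
S_2(\hmu,\hnu)-S_2(\mu,\nu)\le4\big\{\Lambda_{A^\star}(\mu,\nu)-\Lambda_{A^\star}(\hmu,\hnu)\big\},
\]
and Lemma \ref{lem:single} applies to the right side.

For the other direction, let $E$ be the event that $\mom_2(\hmu)\le\mom_2(\mu)+1$ and $\mom_2(\hnu)\le\mom_2(\nu)+1$. Chebyshev's inequality gives $\Prob(E^c)\lesssim1/N$. On $E$, the empirical minimum in \eqref{eq:var} is attained in $\calA$, and $A\mapsto\Lambda_A$ is $O(1)$-Lipschitz for both pairs of measures. By weak duality, on $E$,
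\[
S_2(\mu,\nu)-S_2(\hmu,\hnu)\le4\max_{A\in\calA_N}\big\{(\hmu-\mu)f_A+(\hnu-\nu)g_A\big\}+O(1/N),
\]
and Lemma \ref{lem:unif} applies. Finally, $|S_2|$ is always at most a multiple of the sum of the fourth moments. The contribution of $E^c$ is therefore at most a multiple of
\[
\Prob(E^c)+\E\big[|\mom_4(\hmu)-\mom_4(\mu)|+|\mom_4(\hnu)-\mom_4(\nu)|\big]\lesssim r_N.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:minimax} and of the lower bounds in Theorem \ref{thm:main}}\label{sec:lower}
All our examples lie in $\R$ or $\R^d$, which embed in both spaces. We may therefore assume $n=N$. We use Le Cam's method \cite[Chapter 2]{Tsy09} in the following form. Suppose that $D$ differs by at least $\delta$ between a null hypothesis and each member of a family of alternatives. If the law of the data under the null is within total variation $1/2$ of a mixture of their laws under the alternatives, then the minimax risk is at least $\delta/4$.

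\smallskip\noindent\emph{Step 1: two-point bounds.}
Let $\nu=\delta_0$ and $\mu=(1-p)\delta_0+p\delta_r$, so that $D(\mu,\nu)=2p(1-p)r^4$. Take first $r=1$ and $p\in\{\frac14,\frac14+\frac1{8\sqrt n}\}$. The $\chi^2$-divergence between the two laws of the sample is at most $e^{1/12}-1$, which gives the bound $N^{-1/2}$ on the unit ball. Next take $r=n^{1/(4q)}$ and $p\in\{0,\frac1{2n}\}$. Then $\mom_{4q}(\mu)\le1$ and the total variation is at most $1/2$, which gives $N^{-(q-1)/q}$. In view of these bounds, it suffices to prove the remaining ones for large $N$.

\smallskip\noindent\emph{Step 2: the case $q=2$.}
Let $\mu',\nu'\in\mathcal P(\R)$ be finitely supported on $\{0\}\cup\{\pm2^j:j\ge2\}$, with means $\bar x,\bar y\in[-\frac12,\frac12]$. If $x,y$ lie in this set and $|x|\ne|y|$, then
\[
\big|(x-\bar x)^2-(y-\bar y)^2\big|\ge\tfrac38(|x|\vee|y|)^2.
\]
Apply \eqref{eq:expand} to the centered measures and keep only the term $2\pi(a^2)$. This yields
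\begin{equation}\label{eq:radial}
D(\mu',\nu')\gtrsim V(\mu',\nu'):=\sum_{k\ge1}4^{4k}\big|\mu'(|x|=4^k)-\nu'(|y|=4^k)\big|.
\end{equation}
Let $K=\lfloor(\log_2N)/20\rfloor$ and $p_k=4^{-8k}/(2^{10}K)$. Let $\mu_0$ be the symmetric law that gives mass $p_k$ to each of $\{|x|=4^k\}$ and $\{|x|=2\cdot4^k\}$ for $1\le k\le K$, and the remaining mass to $0$. Then $\mom_8(\mu_0)\le1/2$, and $np_k\ge1$ for all $k\le K$ when $N$ is large.

Take $\mu=\nu=\mu_0$, so that $D(\mu,\nu)=0$. A binomial proportion with $1/n\le p\le1/2$ has mean absolute deviation $\gtrsim\sqrt{p/n}$. By Jensen's inequality in the second sample, $\E[V(\hmu,\hnu)]\gtrsim\sqrt{K/N}$. By Minkowski's inequality, $\E[V(\hmu,\hnu)^2]\lesssim K/N$. Both sample means lie in $[-\frac12,\frac12]$ outside an event of probability $O(1/N)$. By the Cauchy--Schwarz inequality, this event contributes $O(\sqrt K/N)$ to $\E[V(\hmu,\hnu)]$. Hence \eqref{eq:radial} gives $\E[D(\hmu,\hnu)]\gtrsim\sqrt{(\log N)/N}$.

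For the minimax bound, keep $\nu=\mu_0$ and put $\epsilon_k=K^{-1/4}(4np_k)^{-1/2}\le1$. For $\sigma\in\{\pm1\}^K$, obtain $\mu_\sigma$ from $\mu_0$ by multiplying the masses of $\{|x|=4^k\}$ and $\{|x|=2\cdot4^k\}$ by $1+\sigma_k\epsilon_k$ and $1-\sigma_k\epsilon_k$, respectively. Then $\mom_8(\mu_\sigma)\le1$, and \eqref{eq:radial} gives $D(\mu_\sigma,\mu_0)\gtrsim K^{1/4}N^{-1/2}$. With $\sigma,\sigma'$ independent and uniform,
\[
1+\chi^2\big(\E_\sigma[\mu_\sigma^{\otimes n}],\mu_0^{\otimes n}\big)
=\E\Big[\Big(1+\sum_{k=1}^K2p_k\epsilon_k^2\sigma_k\sigma_k'\Big)^n\Big]
\le\cosh\Big(\frac1{2\sqrt K}\Big)^K\le e^{1/8}.
\]
Le Cam's method completes the proof of Theorem \ref{thm:minimax}.

\smallskip\noindent\emph{Step 3: the term $N^{-2/d}$ for $d>4$.}
This bound is known; see \cite[Theorem 4.2]{ZGMS24} and \cite[Theorem 1.1(b)]{LOW26b}. We include a short proof. Let $\mu=\nu$ be uniform on the unit ball of $\R^d$. Let $\pi$ be an optimal coupling of the centered empirical measures, and put $\Sigma=\pi(yy^\top)$ and $C=\pi(yx^\top)$. Both matrices have operator norm at most $1$. Since $\int b(z,z')y'\,d\pi(z')=Cx-\Sigma y$, the Cauchy--Schwarz inequality and \eqref{eq:expand} give
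\[
D(\hmu,\hnu)\ge4\int\|Cx-\Sigma y\|^2\,d\pi.
\]
With probability tending to one, the smallest eigenvalue of $\Sigma$ is at least $1/(2d+4)$. In that case
\[
D(\hmu,\hnu)\gtrsim\frac1m\sum_{j=1}^m\min_{i\le n}\|Y_j-T(X_i)\|^2
\]
for some affine map $T$ with coefficients $O(1)$. Let $\epsilon=(4n)^{-1/d}/2$. A fixed family of $O(n^{d+1})$ maps approximates every such $T$ within $\epsilon$ on the unit ball. For each member $T'$, the balls of radius $2\epsilon$ about $T'(X_1),\dots,T'(X_n)$ have total $\nu$-measure at most $1/4$. By Hoeffding's inequality, with probability $1-O(n^{d+1}e^{-m/8})$, at least half of the $Y_j$ lie outside these balls for every $T'$. Thus $D(\hmu,\hnu)\gtrsim\epsilon^2$ with probability tending to one, while $D(\mu,\nu)=0$. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix
\section{Technical tools}

\subsection{A maximal inequality}

\begin{lemma}\label{lem:max}
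Let $\calF$ be a finite class of measurable functions bounded by $b$, and let $G$ be the isonormal process on $L^2(\mu)$. Up to universal constants,
\begin{align*}
\E\Big[\max_{f\in\calF}|(\hmu-\mu)f|\Big]&\lesssim\frac1{\sqrt n}\,\E\Big[\max_{f\in\calF}|G(f)|\Big]+\frac{b\log(2|\calF|)}n\\
&\lesssim\max_{f\in\calF}\|f\|_{L^2(\mu)}\sqrt{\frac{\log(2|\calF|)}n}+\frac{b\log(2|\calF|)}n.
\end{align*}
\end{lemma}
\begin{proof}
Put $T=\calF\cup\{0\}$. By Bernstein's inequality and generic chaining with two distances \cite[Theorem 1.2.7]{Tal05}, the left side is
\[
\lesssim n^{-1/2}\gamma_2(T,L^2(\mu))+n^{-1}\gamma_1(T,\|\cdot\|_\infty).
\]
The majorizing measure theorem \cite[Theorem 2.1.1]{Tal05} gives $\gamma_2(T,L^2(\mu))\lesssim\E[\max_TG]$. The bound $\gamma_1(T,\|\cdot\|_\infty)\lesssim b\log(2|\calF|)$ follows from the definition of $\gamma_1$. The second inequality is the usual bound for a Gaussian maximum.
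\end{proof}

\subsection{A chaining lemma}

\begin{lemma}\label{lem:chain}
Let $\Theta$ be a finite subset of a ball of radius $L$ in $\R^k$. Let $(F_\theta)_{\theta\in\Theta}$ be vectors of norm at most $b$ in a Hilbert space with isonormal process $G$, and let $c\in(0,1]$. Suppose that for each $\theta\in\Theta$ there are index sets $I_1\subset I_2\subset\cdots$ with $|I_\ell|\le2^{8\ell}$, and vectors $\xi_i$ with $\sum_i\|\xi_i\|\le b$, such that
\[
\dist\Big(F_{\theta'}-F_\theta,\ \Big\{\sum_{i\in I_\ell}a_i\xi_i:|a_i|\le1\Big\}\Big)\le b\,2^{-c\ell}
\]
whenever $\ell\ge1$, $\theta'\in\Theta$ and $\|\theta'-\theta\|\le2^{-8\ell}$. Then $\E[\max_\Theta|G(F_\theta)|]\lesssim b$, with a constant depending only on $k,L,c$.
\end{lemma}
\begin{proof}
Assume $b=1$. Grids of cubes of side $2^{-8\ell}/\sqrt k$ give nested partitions $\mathcal G_\ell$ of $\Theta$ into $O(2^{8k\ell})$ sets of diameter at most $2^{-8\ell}$. In each set, apply the hypothesis at one of its points, and round the coefficients $a_i$ to multiples of $2^{-\ell}$. Grouping together the points with the same rounded coefficients gives a partition $\mathcal E_\ell$ of $\Theta$ with $\log|\mathcal E_\ell|\lesssim2^{9\ell}$. On each of its cells, the vectors $F_\theta$ form a set of diameter at most $4\cdot2^{-c\ell}$.

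Let $\ell_j=\lceil5/c\rceil^j$ for $j\ge0$, so that $c\ell_{j+1}\ge5\ell_j$. For $j\ge1$, put $\calB_j=\mathcal G_{\ell_{j+2}}$, and let $\calC_j$ be the common refinement of $\calB_j,\mathcal E_{\ell_1},\dots,\mathcal E_{\ell_j}$. These partitions are nested, and $\log|\calC_j|\lesssim2^{9\ell_j}$. Choose one point in each cell of $\calC_j$, and write $\theta_j$ for the point chosen in the cell containing $\theta$. Then $\theta_j=\theta$ for large $j$. The links
\[
\delta_j(\theta)=F_{\theta_{j+1}}-F_{\theta_j}
\]
have norm at most $4\cdot2^{-c\ell_j}$ and take at most $|\calC_{j+1}|$ values. For $B\in\calB_j$, put $\Xi_{j,B}=\max_{\theta\in B}|G(\delta_j(\theta))|$. Let $B_j(\theta)$ be the cell of $\calB_j$ containing $\theta$. Then
\begin{equation}\label{eq:chain}
\begin{split}
\E\Big[\max_\theta|G(F_\theta)|\Big]&\le\E\Big[\max_\theta|G(F_{\theta_1})|\Big]+\sum_{j\ge1}\E\Big[\max_{B\in\calB_j}\big(\Xi_{j,B}-\E[\Xi_{j,B}]\big)\Big]\\
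&\quad+\max_\theta\sum_{j\ge1}\E[\Xi_{j,B_j(\theta)}].
\end{split}
\end{equation}
The first term is $O(1)$, because $|\calC_1|=O(1)$. By Gaussian concentration and $\log(2|\calB_j|)\lesssim\ell_{j+2}$, the second is $\lesssim\sum_j2^{-c\ell_j}\sqrt{\ell_{j+2}}\lesssim1$.

For the third term, fix $\theta^*\in\Theta$ and use its vectors $\xi_i$ for all $j$. If $\theta\in B_j(\theta^*)$, then $\theta_j$ and $\theta_{j+1}$ also lie in $B_j(\theta^*)$. Hence each link $\delta=\delta_j(\theta)$ can be written as
\[
\delta=\sum_{i\in I_{\ell_{j+2}}}a_i\xi_i+r,\qquad|a_i|\le2,\quad\|r\|\le2\cdot2^{-c\ell_{j+2}}.
\]
Fix one such representation for each distinct link. Let $P$ be the orthogonal projection onto the span of $\{\xi_i:i\in I_{\ell_{j-1}}\}$, and let $I_j^*=I_{\ell_{j+2}}\setminus I_{\ell_{j-1}}$. Then
\[
|G(\delta)|\le|G(P\delta)|+2\sum_{i\in I_j^*}|G(\xi_i-P\xi_i)|+|G(r-Pr)|.
\]
The range of $P$ has dimension at most $2^{8\ell_{j-1}}$, and there are at most $|\calC_{j+1}|$ remainders $r$. Therefore
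\begin{align*}
\E[\Xi_{j,B_j(\theta^*)}]&\lesssim2^{-c\ell_j}2^{4\ell_{j-1}}+\sum_{i\in I_j^*}\|\xi_i\|+2^{-c\ell_{j+2}}2^{9\ell_{j+1}/2}\\
&\le2^{-\ell_{j-1}}+\sum_{i\in I_j^*}\|\xi_i\|+2^{-\ell_{j+1}/2}.
\end{align*}
Each index belongs to at most three of the sets $I_j^*$. The sum over $j$ is thus $O(1)$ uniformly in $\theta^*$, which bounds the last term of \eqref{eq:chain}.
\end{proof}

\end{document}
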